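# The black hole information paradox and classically coordinated detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much evidence against Hawking's mixed state can be gathered from one black hole by detectors that cover all of the radiation but share no quantum coherence. For a typical pure state of $n$ qubits, known exactly to the experimenters, any number of rounds of local measurement and classical communication yields at most $O((\log\log n)^2\log\log\log n)$ nats. Earlier bounds are of order $\log n$ and apply to all separable measurements. We show that such measurements attain $\log(n\log n)+O(1)$, so those bounds cannot be improved without using the structure of local protocols.

## 1. Introduction: evidence from one black hole

Hawking's calculation [1] leaves the radiation of an evaporated black hole in a mixed state. Hsu and Reeb [2] argued that an experiment able to check this must handle superpositions extending over most of the radiation. They divide the radiation into regions and restrict the energy in each to a window. The conforming states form a space $\mathcal H_R=\bigotimes_{i=1}^n\mathcal H_i$ of dimension $d$, Hawking's state is $\rho_*=1/d$, and the alternative is a Haar-typical $\psi\in\mathcal H_R$. Canonical typicality [3] shows that one small subsystem cannot separate the two. They then argue informally that many local measurements covering all of the radiation cannot do so either.

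This last step needs care. If $\psi$ is unknown, a single black hole reveals nothing [4]. If a theory predicts $\psi$, even a fixed product basis distinguishes it from $\rho_*$ with constant bias, as in cross-entropy benchmarking [5]. We therefore ask: how much evidence can local detectors collect? Can they accumulate more by measuring weakly, exchanging results and revisiting regions?

Let $P_\psi$ and $P_*$ be the outcome distributions of an experiment. For a class $X$ of experiments, which may depend on $\psi$, define the evidence
$$D_X(\psi)=\sup_X\sum P_\psi\log(P_\psi/P_*).$$
An unrestricted apparatus attains $\log d$. Our main concern is local operations and classical communication (LOCC), with arbitrarily many rounds.

The best bound for this class that we know of comes from the small overlap of a typical state with every product state. The overlap estimate is due to Gross, Flammia and Eisert [6]. Overlaps were linked to local discrimination in [7], and to work extraction in [8]. For qubits this method gives $\log(n\log n)+O(1)$. It uses only that the measurement is separable (SEP), meaning that its elements are sums of positive product operators. For generic bipartite mixed states, LOCC and SEP have biases of the same order [9]. Whether multipartite pure states separate such classes, as measured by the observational entropy $\log d-D_X$, is left open in [10].

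We improve the LOCC bound exponentially and show that the old bound is sharp for SEP.

## 2. Local measurements: protocols as random walks

We call the regions sites and assume $2\le\dim\mathcal H_i\le q$. The letters $C,c$ denote positive universal constants, $n$ is sufficiently large, and $\nu=\log\log n$. Write $\psi=g/|g|$, where $g$ has independent standard complex Gaussian entries, and put $\ell=|g|^2/d$.

At each stage of an LOCC protocol the accumulated measurement operator is a product. Normalize it to a product density matrix $\sigma=\bigotimes_i\sigma_i$. Under $P_*$ this matrix is a martingale in which one factor changes at each step. We call any finite tree of such steps a *walk*, and write $\mathbb E_*$ for the average over its leaves. The likelihood ratio is
$$P_\psi/P_*=g^\dagger\sigma g/\ell. \tag{1}$$
Infinite protocols are limits of finite ones, and our bounds pass to the limit. The idea of stopping a protocol at an intermediate product operator goes back to [11].

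We use two forms of concentration of measure [12]:

- If a set $G$ has Gaussian measure at least $1/2$, then $\Pr[\operatorname{dist}(g,G)>t]\le e^{-t^2}$.
- A 2-Lipschitz function of $\psi$ deviates from its median by $t$ with probability at most $2e^{-cdt^2}$ (Lévy's lemma).

We also need the overlap bound. Let $\Omega=\max_x|\langle x|g\rangle|^2$, taken over unit product vectors on $m$ sites. Choose a net of precision $1/2m$ on each site. Replacing the factors of $x$ one at a time shows that $\Omega$ is at most four times the maximum over the product net, which has at most $(1+4m)^{2qm}$ points. Each $|\langle x|g\rangle|^2$ is exponentially distributed, so
$$\Pr[\Omega>Cqm\log(m+1)+4t]\le e^{-t}. \tag{2}$$
With probability $1-o(1)$, therefore, every separable measurement has likelihood ratio at most $Cqn\log n$.

## 3. Black hole information experiments

We consider three kinds of apparatus. A test "accepts" when it declares for $\psi$.

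### A. Test by classically coordinated detectors

**Theorem 1.** *Let $1/\log n\le\eta\le1/\nu$. With probability at least $1-2e^{-cd\eta^2}$ over $\psi$, every LOCC test satisfies*
$$P_\psi(\mathrm{accept})\le\eta+(q\log n)^{C\nu\log(1/\eta)}\,P_*(\mathrm{accept}). \tag{3}$$
*With probability $1-o(1)$,*
$$D_{\rm LOCC}(\psi)\le C\log(q\log n)\,\nu\log\nu. \tag{4}$$

For sites of equal dimension, $D_{\rm LOCC}\ge\log q$ always holds: measure the last site in a basis containing its conditional state. So (4) is tight up to a factor polynomial in $\log\log n$.

The idea of the proof is as follows. While $\sigma$ is spread over many eigenvectors, concentration prevents the experimenters from steering it to an atypical place. Before that protection ends, all but $\sqrt n$ sites have become nearly pure. At a modest cost, the future measurements on these sites can be replaced by one fixed random operation performed in advance. We then repeat the argument on the remaining sites, about $\nu$ times in all.

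*Parameters.* For a sufficiently large constant $C_0$, set
$$\beta=16\log(1/\eta),\qquad a=(q\log n)^{C_0\beta},\qquad\Lambda=a^{4\nu}.$$
Let $N\ge0$ be the least integer with $n^{2^{-N}}<\Lambda^2$, so that $N\le2\nu$. Put
$$n_k=n^{2^{k-N}},\qquad\theta_k=\beta/n_{k-1}.$$
We assume $N\ge1$ until the last step. Then $q\le\Lambda\le n_0<\Lambda^2$, and for $k\ge1$ we have $n_k\ge n_0^2$ and $\theta_k\le n_k^{-1/3}$.

*Rounding.* Call a local state *regular* if its eigenvalues are at least $n^{-3}/q$. On each site fix a net of regular states with operator-norm precision $n^{-6}/q$ and at most $n^{8q^2}$ points. Every regular $\sigma_i$ can be rounded to a net point $Y_i$ that is *close* to it, meaning
$$(1+n^{-3})^{-1}Y_i\le\sigma_i\le(1+n^{-3})Y_i.$$
Products of close states dominate each other up to the factor $\gamma=(1+n^{-3})^n\le1+2n^{-2}$. A set of at most $n_k$ sites carries at most $e^{n_k^2}$ product net points.

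*Checkpoints.* Let $Y$ be a product net point on a set $S$ of at most $n_k$ sites, where $k\ge1$. Define
$$\epsilon_i=1-\|Y_i\|,\qquad b_k(Y)=\sum_{i\in S}\min(\epsilon_i,\theta_k).$$
Call $Y$ a *$k$-checkpoint* if $\beta-1<b_k(Y)\le\beta$.

At a checkpoint, remove the sites with $\epsilon_i<\theta_k$. Their $\epsilon_i$ sum to at most $\beta$, and at most $n_{k-1}$ sites remain. If $k-1\ge1$ and the remaining sites have $b_{k-1}\le\beta$, repeat with $k-1$ in place of $k$. This procedure ends at a level $j<k$, with a set $S'$ of at most $n_j$ sites, and either $j=0$ or $b_j(Y_{S'})>\beta$. The removed set $F=S\setminus S'$ satisfies
$$\sum_{i\in F}\epsilon_i\le b:=(k-j)\beta.$$

Fix a product eigenbasis of $Y$. Let $\Pi^{\rm l}$ project onto the eigenvalues at most $\theta_k^{36}$. Let $\Pi^{\rm f}$ project onto the basis vectors in which at most $4b$ sites of $F$ differ from their top eigenvector. Then $\Pi_Y=\Pi^{\rm l}\Pi^{\rm f}$ satisfies
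$$\|\Pi_YY\|\le n_k^{-12},\qquad\operatorname{Tr}(1-\Pi_Y)Y\le Ce^{-\beta/2}. \tag{5}$$

The first bound is immediate. For the second, put $z=1/\log(1/\theta_k)$ and $m_i=\min(\epsilon_i,\theta_k)$. The spectrum of $Y_i$ is majorized by $(1-m_i,m_i)$, so
$$\operatorname{Tr}Y_i^{1+z}\le1-m_i+m_i/e\le e^{-m_i/2}.$$
Hence $\operatorname{Tr}(1-\Pi^{\rm l})Y\le e^{36}\operatorname{Tr}Y^{1+z}\le Ce^{-\beta/2}$. Chernoff's bound gives $\operatorname{Tr}(1-\Pi^{\rm f})Y\le e^{-4b+(e-1)b}\le e^{-\beta}$.

*Runs.* A *run* is a walk with an operator $K$ attached to each leaf, defined recursively. A level-0 run on $S$ is any walk, with $K=1$. A level-$k$ run on $S$ is a walk in which each branch has a marked node, where one of two things happens:

- The branch is dropped: it ends with $K=0$.
- The state of $S$ is close to a $k$-checkpoint $Y$. The continuation is then a level-$j$ run on $S'$, with operator $K'$, and $K=K'\Pi_Y$.

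A run on $S$ may also move sites outside $S$. At each leaf put $B=K^\dagger\sigma K$. Since $\Pi_Y$ commutes with $Y$, induction on $k$ gives
$$B\ge0,\qquad\operatorname{Tr}B\le1,\qquad\mathbb E_*B\le\gamma^{2k}\sigma_{\rm start}\le2\sigma_{\rm start}. \tag{6}$$

When $S$ is the whole system, define two seminorms on Hermitian operators $T$:
$$U_k(\sigma,T)=\sup\big[\mathbb E_*(\operatorname{Tr}TB)^2\big]^{1/2},\qquad W_k(\sigma,T)=\sup|\mathbb E_*\operatorname{Tr}TB|.$$
The suprema are over level-$k$ runs starting at $\sigma$. With $T_g=gg^\dagger-1$, put
$$u_k=\sup\big[\mathbb E_gU_k(\sigma,T_g)^2\big]^{1/2},\qquad w_k=\sup\mathbb E_gW_k(\sigma,T_g),$$
where the suprema are over all product states on at most $n_k$ sites. The run may depend on $g$, but its starting point may not.

The first lemma removes the nearly pure sites.

**Lemma 1.** *Let $Y$ be a $k$-checkpoint. There is a random Hermitian operator $Z$ on $F$, whose law depends only on $Y$, with the following properties. For every $T$, and every level-$j$ run on $S'$ that starts at $Y$ and may also move $F$,*
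$$\mathbb E_*(\operatorname{Tr}TB)^2\le\mathbb E_ZU_j(Y_{S'},\operatorname{Tr}_FZT)^2,\qquad|\mathbb E_*\operatorname{Tr}TB|\le\mathbb E_ZW_j(Y_{S'},\operatorname{Tr}_FZT).$$
*Moreover, $\mathbb E_Z\|\Pi^{\rm f}Z\Pi^{\rm f}\|_1^2\le a^{2(k-j)}$.*

*Proof.* We begin with one real variable, using a least upper bound in the convex order [13]. For $y^2\le s\le1$, let
$$\Gamma_{y,s}(\kappa)=\sup\{\mathbb E|X-\kappa|:\ |X|\le1,\ \mathbb EX=y,\ \mathbb EX^2\le s\}.$$
This is convex in $\kappa$ and equals $|y-\kappa|$ for $|\kappa|\ge1$. It therefore equals $\int|x-\kappa|\,d\mu_{y,s}(x)$ for a probability measure $\mu_{y,s}$ on $[-1,1]$ with mean $y$.

By mixing the laws of $X$, we see that $\Gamma_{y,s}(\kappa)$ is concave in $(y,s)$. A convex function is affine plus a positive mixture of functions $|x-\kappa|$. So $\int\Psi\,d\mu_{y,s}$ is concave in $(y,s)$ for every convex $\Psi$. Also $\Gamma_{0,s}(\kappa)\le\sqrt{\kappa^2+s}$, which gives
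$$\int x^2d\mu_{0,s}=\int_{-1}^1(\Gamma_{0,s}(\kappa)-|\kappa|)\,d\kappa\le2s+\tfrac s2\log\tfrac1s\le C(s\log n+1/n). \tag{7}$$

Now fix $i\in F$, and let $Q$ project onto the top eigenvector of $Y_i$. Expand an arbitrary local state in the Hermitian matrix units of the eigenbasis of $Y_i$:
$$\sigma_i=(1-s)Q+\sum_{m=1}^Jy_mG_m,\qquad J<q^2.$$
The $G_m$ of the first kind couple $Q$ to its complement, and their coefficients obey $y_m^2\le s$. Those of the second kind act within the complement, and $|y_m|\le s$.

Define a random matrix $Z_i(\sigma_i)$ by tossing a fair coin.

- On heads, it is $-Q$ with probability $s$, and $Q$ otherwise.
- On tails, it is $Q+2JXG_m$ with $m$ uniform. For the first kind, $X$ has law $\mu_{y_m,s}$. For the second, $X=\pm1$ with probabilities $(s\pm y_m)/2$, and $X=0$ otherwise.

Then $\mathbb EZ_i(\sigma_i)=\sigma_i$, and $\mathbb E\Psi(Z_i(\sigma_i))$ is concave in $\sigma_i$ for every convex $\Psi$. Let $Z(\sigma_F)$ be the tensor product of independent such matrices, and take $Z=Z(Y_F)$.

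Consider any of the payoffs $(\operatorname{Tr}T'B_{S'})^2$ and $\pm\operatorname{Tr}T'B_{S'}$ on $S'$. Let $p$ record the steps and marks made so far on $S'$. Let $V(p,T')$ be the supremum of the expected payoff over continuations that move only $S'$. It is convex in $T'$. Along the given run, track
$$\Phi=\mathbb E_ZV\big(p,\operatorname{Tr}_F[Z(\sigma_F)T]\big).$$
A step or mark on $S'$ cannot raise the mean of $\Phi$, by the definition of $V$. Nor can a step on $F$, by concavity. At a leaf, $B=B_{S'}\otimes\sigma_F$, and Jensen's inequality shows that $\Phi$ is at least the actual payoff. This proves the two comparison inequalities.

For the trace norm, set $D_i=Q+\tau(1-Q)$ with $\tau^{-2}=q^4\log n$. The quantity $\|D_iZ_iD_i\|_1^2$ equals $1$ on heads. On tails it equals $1+16J^2\tau^2X^2$ for the first kind, and is at most $(1+4J\tau^2|X|)^2$ for the second.

At $\sigma_i=Y_i$ we have $s=\epsilon_i$, and the coefficients of the first kind vanish. By (7), the mean is at most $1+C(\epsilon_i+1/n)$. With $D=\bigotimes_FD_i$ we have $\|\Pi^{\rm f}D^{-1}\|\le\tau^{-4b}$. Therefore
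$$\mathbb E_Z\|\Pi^{\rm f}Z\Pi^{\rm f}\|_1^2\le\tau^{-16b}e^{C(b+1)}\le a^{2b/\beta}.\qquad\square$$

The second lemma shows that the choice of checkpoint gains little.

**Lemma 2.** *For $1\le k\le N$, we have $u_k+1\le a^{2k}n_0^2$ and $w_k\le a^{3k}n_0^{-2}$.*

*Proof.* The first bound holds at $k=0$ by (2), because $U_0\le\Omega+1$. We proceed by induction.

Fix $S$ and a $k$-checkpoint $Y$. Consider the level-$j$ runs on $S'$ that start at $Y$ and may move all of $S$, with $K=K'\Pi_Y$. Let $U_Y(T)$ and $W_Y(T)$ be the suprema defined as before over these runs, and put
$$A_Y(v)=\sup\big[\mathbb E_*(v^\dagger Bv)^2\big]^{1/4}.$$
This is a seminorm, and $|A_Y(g)^2-U_Y(T_g)|\le1$.

*Typical values.* We have $\Pi^{\rm l}T_g\Pi^{\rm l}=\mathbb E[T_g\mid\Pi^{\rm l}g]$. By convexity, deleting $\Pi^{\rm l}$ can only increase the averages of $U_Y^2$ and $W_Y$. Now apply Lemma 1 to $\Pi^{\rm f}T_g\Pi^{\rm f}$.

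If $\Pi^{\rm f}Z\Pi^{\rm f}=\sum_m\lambda_m|z_m\rangle\langle z_m|$ is a spectral decomposition, the resulting operator on $S'$ is $\sum_m\lambda_mT_{h_m}$. Each $h_m=\langle z_m|g\rangle$ is a standard Gaussian vector. The triangle inequality gives
$$[\mathbb E_gU_Y(T_g)^2]^{1/2}\le a^{k-j}u_j,\qquad\mathbb E_gW_Y(T_g)\le a^{k-j}w_j.$$
For $j=0$ we instead use $W_Y(T_g)=|\operatorname{Tr}T_g\Pi_YY|$, whose mean is at most $n_k^{-6}$ by (5). The induction hypothesis now gives, in all cases,
$$\mathbb E_gA_Y(g)^2\le a^{2k-1}n_0^2,\qquad\mathbb E_gW_Y(T_g)\le a^{3k-2}n_0^{-2}. \tag{8}$$

*Uniformity in $Y$.* By (5) and (6),
$$A_Y(v)^4\le|v|^2\sup\mathbb E_*v^\dagger Bv\le2n_k^{-12}|v|^4.$$
So $A_Y$ has Lipschitz constant at most $L=2n_k^{-3}$. The Cauchy–Schwarz inequality also gives
$$|W_Y(T_g)-W_Y(T_h)|\le A_Y(g-h)A_Y(g+h).$$

Let $G_Y$ be the set on which $A_Y^2$ and $W_Y$ are at most four times their bounds in (8). It has measure at least $1/2$. By concentration and a union bound, $\delta=\max_Y\operatorname{dist}(g,G_Y)$ satisfies $\mathbb E_g\delta^4\le Cn_k^4$. Put $\alpha=2a^{k-1/2}n_0$. Then, simultaneously for all $Y$,
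$$A_Y(g)\le\alpha+L\delta,\qquad W_Y(T_g)\le4a^{3k-2}n_0^{-2}+L\delta(2\alpha+L\delta). \tag{9}$$

*Removing the rounding.* Suppose a marked node has state $\sigma'$ close to $Y$. A walk from $Y$ can reach $\sigma'$ with probability at least $1/\gamma$, by splitting one site at a time. Drop its other branches if $j\ge1$, and end them if $j=0$. This turns any continuation from $\sigma'$ into a run from $Y$, so
$$U_k(\sigma,T_g)\le\sqrt\gamma\max_YU_Y(T_g),$$
$$W_k(\sigma,T_g)\le\max_Y\big[\gamma W_Y(T_g)+(\gamma-1)(A_Y(g)^2+1)\big].$$
The last term covers the case $j=0$. There the conditional mean is $\operatorname{Tr}T_g\Pi_Y\sigma'\Pi_Y$, and we use $\pm(\sigma'-Y)\le(\gamma-1)Y$.

Insert (9), noting that $(\mathbb E_gL^4\delta^4)^{1/4}\le Cn_0^{-4}$ and $\gamma-1\le2n_0^{-4}$. We obtain $u_k+1\le Ca^{2k-1}n_0^2$ and $w_k\le Ca^{3k-1}n_0^{-2}$. Since $a\ge C$, the induction closes. $\square$

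*Proof of Theorem 1.* Take any LOCC test and extend it until all leaf states are pure. Replace every $\sigma_i$ by $(1-n^{-3})\sigma_i+n^{-3}/\dim\mathcal H_i$. The result is a walk of regular states, and $g^\dagger\sigma g$ has decreased by at most a factor of two.

We make this walk into a level-$N$ run with no dropped branch. At level $k$, mark the first node whose rounded state has $b_k\le\beta$. Initially $b_k>\beta$: at the root because $b_N=\beta\sqrt n$, and at later levels by the construction of $S'$. One step changes $b_k$ by less than one, and $b_k<\beta$ at the leaves. So the marked node exists and its rounded state is a checkpoint.

It remains to show that the projectors discard little. Let $\Pi_1,\dots,\Pi_N$ be the successive projectors on a branch, padded with identities. Put
$$g_l=\Pi_l\cdots\Pi_1g,\qquad\|v\|_\sigma^2=v^\dagger\sigma v,\qquad m_l=\mathbb E_*\|g_l\|_\sigma^2.$$
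Then $m_0=\ell$. Closeness at the $l$-th mark and the martingale property give
$$\mathbb E_*\|g_{l-1}-g_l\|_\sigma^2\le\gamma^2m_{l-1}-m_l.$$
In particular $m_l\le2\ell$. Summing over $l$,
$$\Delta:=\mathbb E_*\|g-Kg\|_\sigma^2\le N(\ell-m_N+CN\ell/n^2).$$

By definition, $m_N\ge\mathbb E_*\operatorname{Tr}B-W_N$. To bound the trace, write $1-K=\sum_l(1-\Pi_l)\Pi_{l-1}\cdots\Pi_1$. After multiplication by $\sigma^{1/2}$, each term has mean squared Hilbert–Schmidt norm at most $Ce^{-\beta/2}$, by (5). Hence $\mathbb E_*\operatorname{Tr}B\ge1-CN\eta^4$, and
$$\Delta\le N\big(|\ell-1|+W_N+CN\eta^4+CN\ell/n^2\big).$$
The right side does not depend on the protocol. Lemma 2 gives $w_N\le1/a\le\eta^4$, and $N\le2/\eta$, so its Gaussian mean is at most $C\eta^2$. The same lemma gives $u_N+1\le\Lambda^5$. If $N=0$, then $\Delta=0$ and the bound on $u_N$ follows directly from (2).

By (1) and Cauchy–Schwarz,
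$$P_\psi(\mathrm{accept})\le\frac4\ell\Big[(U_N+1)\sqrt{P_*(\mathrm{accept})}+\Delta\Big].$$
Markov's inequality shows that, with probability at least $1/2$, all tests satisfy
$$P_\psi(\mathrm{accept})-tP_*(\mathrm{accept})\le\eta/2,\qquad t=C\Lambda^{10}/\eta.$$
The supremum of the left side over tests is 2-Lipschitz in $\psi$. Lévy's lemma now gives (3).

For (4), apply (3) to the test $P_\psi/P_*>2t$, which shows that this event has $P_\psi$-probability at most $2\eta$. Do this for $\eta=e^{-m}$ and all integers $m\in[\log\nu,\nu]$. We get
$$P_\psi\big[\log(P_\psi/P_*)>Cm\nu\log(q\log n)\big]\le2e^{-m}.$$
Integrate this tail. Beyond the largest $m$, use the bound $Cqn\log n$ on the likelihood ratio, which contributes $O(\log(q\log n))$. $\square$

### B. Test by separable measurements

A separable measurement need not pass through intermediate product states, so the argument above does not apply to it. The conclusion fails too.

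**Theorem 2.** *For $n$ qubits, with probability $1-o(1)$, there is a separable test whose two error probabilities are both $O(1/(n\log n))$. Consequently*
$$D_{\rm SEP}(\psi)=\log(n\log n)+O(1).$$

The test favors product vectors with unusually large overlap. The work lies in making its complement separable.

*Proof.* Let $m=\lfloor cn\log n\rfloor$. Let $\mathcal L_l$ be the Laguerre polynomials, orthonormal for an exponential random variable $\xi$. Define two probability densities relative to the law of $\xi$:
$$p_1=\xi^m/m!,\qquad p_0\propto\Big(\sum_{l=0}^m(m+1-l)\mathcal L_l\Big)^2.$$
The mean of $\xi$ under $p_1$ is $m+1$. The recurrence
$$\xi\mathcal L_l=(2l+1)\mathcal L_l-(l+1)\mathcal L_{l+1}-l\mathcal L_{l-1}$$
shows that its mean under $p_0$ is $3/(2m+3)$. Choose $\lambda\le1/(m+1)$ so that $p=\lambda p_1+(1-\lambda)p_0$ gives mean one. Then
$$p=1+\sum_{l=2}^{2m}c_l\mathcal L_l.$$

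The recurrence also bounds multiplication by $\xi$ on degrees at most $3m$ by $16m$. Thus $\mathbb E[p\,\xi^i]\le(16m)^i$ for $i\le2m$. Since $\mathcal L_l=\sum_i\binom li(-\xi)^i/i!$, it follows that $|c_l|\le(Cm/l)^l$.

Now set $\xi(x)=|\langle x|g\rangle|^2$. Write $\langle\cdot\rangle$ for the average over uniformly random product states $x$, and $\langle\cdot\rangle_6$ for the average over the $6^n$ products of Pauli eigenstates. Let $\mathcal P$ be the orthogonal projection onto functions of the form $x\mapsto\langle x|A|x\rangle$. Its kernel is $\prod_i(1+3\vec x_i\cdot\vec y_i)$ in terms of Bloch vectors. Put $r=\mathcal P[p(\xi)]-1$.

The Gaussian identity $\mathbb E_g\mathcal L_l(\xi(x))\mathcal L_l(\xi(y))=|\langle x|y\rangle|^{2l}$ gives, after integration on each sphere,
$$\mathbb E_g\big(\mathcal P[\mathcal L_l(\xi)](x)\big)^2=\kappa_l^n,\qquad\kappa_l=\frac{4l+2}{(l+1)(l+2)}.$$
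For $l\ge2$ we have $\kappa_l\le\min(5/6,4/l)$.

Gaussian hypercontractivity [14] states that $\|f\|_{40}\le39^l\|f\|_2$ for a polynomial of degree $2l$. Since $6^{1/40}<(6/5)^{1/4}$, the maximum over the $6^n$ Pauli states satisfies
$$\mathbb E_g\max|r|\le\sum_{l=2}^{2m}(Cm/l)^l\kappa_l^{n/4}.$$
Terms with $l\le\sqrt n$ are at most $e^{O(\sqrt n\log n)}(5/6)^{n/4}$. The others are at most $e^{Cm}(4/\sqrt n)^{n/4}$. For small enough $c$ the sum is exponentially small, so $\max|r|\le\epsilon:=1/m$ with probability $1-o(1)$.

On this event define
$$M=\frac{\lambda d}{1+\epsilon}\big\langle p_1xx^\dagger\big\rangle,\qquad M'=\frac{d}{1+\epsilon}\Big[(1-\lambda)\big\langle p_0xx^\dagger\big\rangle+\big\langle(\epsilon-r)xx^\dagger\big\rangle_6\Big].$$
Both operators are separable. The Pauli eigenstates form a 2-design on each qubit, so
$$d\langle p\,xx^\dagger\rangle=1+d\langle r\,xx^\dagger\rangle_6.$$
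Hence $M+M'=1$. The errors of this test satisfy
$$\operatorname{Tr}M\rho_*\le\lambda\langle p_1\rangle,\qquad\langle\psi|M'|\psi\rangle\le\langle p_0\xi\rangle/\ell+2\epsilon.$$
The Gaussian means of $\lambda\langle p_1\rangle$ and $\langle p_0\xi\rangle$ are $O(1/m)$. Both errors are therefore $O(1/m)$ with probability at least $1/2$.

The least sum of the two errors over separable tests is 2-Lipschitz in $\psi$, so Lévy's lemma raises this probability to $1-o(1)$. Such a test has evidence at least $\log m-O(1)$, and (2) gives the matching upper bound. $\square$

### C. Test by detectors that fire once

Suppose each qubit is measured only once. The order and the measurements may still depend on all earlier results.

**Theorem 3.** *For these protocols on $n$ qubits, $\log2\le D(\psi)\le C$ with probability $1-o(1)$.*

*Proof.* The lower bound was noted after Theorem 1. For the upper bound, refine all measurements to rank one and let
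$$V_n(g)=\sup[\mathbb E_*|\langle x|g\rangle|^4]^{1/4}.$$
This is a seminorm. It is $2^{-n/4}$-Lipschitz, because $\mathbb E_*|\langle x|g\rangle|^2=2^{-n}|g|^2$. Conditioning on the first outcome gives
$$V_n(g)\le\max_{i,x_i}V_{n-1}(\langle x_i|g\rangle).$$
Each contracted vector is standard Gaussian. Concentration over a net of precision $2^{-n}$ for $x_i$ yields
$$\mathbb E_gV_n\le\mathbb E_gV_{n-1}+C\sqrt n\,2^{-n/4}.$$
The increments are summable, so concentration gives $V_n\le C$ with probability $1-o(1)$. Finally, Jensen's inequality gives $D\le\log(V_n^4/\ell^2)$. $\square$

## 4. Conclusions

For a typical pure radiation state on $n$ qubits, one black hole supplies the following evidence against Hawking's state.

| Apparatus | Evidence in nats |
|---|---|
| Unrestricted | $n\log2$ |
| Separable | $\log(n\log n)+O(1)$ |
| LOCC, any number of rounds | $O((\log\log n)^2\log\log\log n)$ |
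| One measurement per qubit | $\Theta(1)$ |

The middle two rows show that almost every pure state separates the LOCC and separable observational entropies of [10], by $(1-o(1))\log n$.

We have not shown that the LOCC evidence is bounded by a constant, although Theorem 3 suggests that it is. Our constants are not optimized, and the results are asymptotic. As in [2], they concern typical conforming states and not the state produced by any particular theory of gravity.

The results also sharpen the link with macroscopic superpositions. Any two orthogonal pure states can be distinguished perfectly by LOCC [15], so local detectors can already read the relative sign of two known macroscopic branches. That ability falls short here. A test on one black hole that recognizes $\psi$ half of the time, with a false alarm rate below any fixed inverse power of $n$, cannot be built from classically coordinated qubit detectors once $n$ is large. It needs quantum coherence shared between regions of the radiation.
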